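\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\tr{{\rm tr}}
\def\Aut{{\rm Aut}}
\def\Out{{\rm Out}}
\def\Gal{{\rm Gal}}
\def\Br{{\rm Br}}
\def\IC{{\mathbb C}}
\def\IQ{{\mathbb Q}}
\def\IZ{{\mathbb Z}}
\def\oQ{\overline{\IQ}}
\def\oC{\hat{\IC}}
\def\cO{{\cal O}}
\def\cU{{\cal U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Quaternion Units, Galois Actions, and Automorphisms of Character
Varieties of Free Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the group of algebraic automorphisms of the $SL(2,\IC)$ character
variety of a free group of rank at least three. For a closed surface the
corresponding group is a finite extension of the mapping class group. We show
that for a free group it is countable but not finitely generated, and that the
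absolute Galois group of $\IQ$ acts faithfully on it. In \S 4 we obtain
automorphisms from elements of norm one in a quaternion algebra, and in \S 5 we
find a rule, expressed through odd rational maps, which produces new elements
from old. In \S 6 we show that this rule reaches every algebraic number.
Continuous families of automorphisms are excluded in \S 7. We conclude in
\S 8 with the proofs of the main results, among them an analogue of Belyi's
theorem: a number $c$ is algebraic precisely when some nontrivial automorphism
fixes every character taking the value $c$ on a given generator.
\end{abstract}

\section{Introduction.}

The study of characters of free groups in $SL(2,\IC)$ goes back to Vogt and
Fricke. The traces of the words in $n$ matrices generate a finitely generated
algebra, the coordinate ring of the {\em character variety}
\[ X_n = SL(2,\IC)^n/\!\!/SL(2,\IC). \]
An automorphism of the free group $F_n$ permutes these traces, and Horowitz
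\cite{Horo} showed that for $n\geq 3$ this embeds $\Out(F_n)$ in the group
$\Aut(X_n)$ of algebraic automorphisms; see also Magnus \cite{Mag}. It is natural
to ask what other symmetries a character variety has. March\'e and Simon
\cite{MS} attribute the problem of computing its automorphism group to Souto,
and they solve it for closed surfaces.

\begin{theorem}[March\'e--Simon]\label{MSthm}
For a closed orientable surface of negative Euler characteristic, the
automorphism group of the $SL(2,\IC)$ character variety is a finite extension
of the mapping class group.
\end{theorem}

An earlier result of the same kind, due to \`El'-Huti \cite{EH}, concerns cubic
surfaces of Markov type. The variety $X_2$ is $\IC^3$ and has continuous groups
of automorphisms. For $n\geq3$, which includes all but two of the punctured
surfaces of negative Euler characteristic, the question is whether Theorem
\ref{MSthm} has an analogue and, failing that, whether $\Aut(X_n)$ is at least
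finitely generated. We answer both questions in the negative, and the reason is
arithmetic. The variety $X_n$ is defined over $\IQ$, so field automorphisms act
on the coefficients of its automorphisms.

\begin{theorem}\label{main}
Let $n\geq 3$.
\begin{enumerate}
\item {\bf [Fields of definition]} Every automorphism of $X_n$ is defined over a
number field. So $\Aut(X_n)$ is countable, and $\Gal(\oQ/\IQ)$ acts on it,
fixing each element of $\Out(F_n)$.
\item {\bf [Galois action]} This action is faithful. Moreover it induces an
embedding
\[ \Gal(\oQ/\IQ)\hookrightarrow \Out\big(\Aut(X_n)\big). \]
\item {\bf [Generation]} The group $\Aut(X_n)$ is not finitely generated.
\end{enumerate}
\end{theorem}

Thus the fields of definition of the automorphisms of this one variety generate
$\oQ$. Belyi \cite{Bel} obtained a faithful action of $\Gal(\oQ/\IQ)$ on the
profinite completion of $F_2$ from a geometric characterization of curves
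defined over $\oQ$. Our action is on a countable discrete group, and it comes
from the following characterization of the algebraic numbers.

\begin{theorem}\label{belyi}
Let $n\geq3$ and $c\in\IC$, and let $H_c\subset X_n$ be the hypersurface on which
the first generator has trace $c$. Then $c$ is algebraic if and only if some
nontrivial automorphism of $X_n$ fixes $H_c$ pointwise.
\end{theorem}

Varieties whose automorphism groups are discrete and not finitely generated
were first found by Lesieutre \cite{Les}, and surfaces by Dinh and Oguiso
\cite{DO}; a rational surface is given in \cite{DOYZ}. Those examples are
projective and are constructed for the purpose. We do not obtain a generating
set for $\Aut(X_n)$, and we record some remaining questions in \S\ref{examples}.

\medskip

Our automorphisms have the form of Nielsen moves,
\[ (x_1,\ldots,x_n)\mapsto (x_1,\ldots,x_{n-1},\,u(x_1,x_2)\,x_n), \]
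except that $u$ need not be a word. It may be any polynomial map to $SL(2,\IC)$
which commutes with conjugation. We look for such maps which equal the identity
whenever $\tr\,x_1=c$. For $c\notin[-2,2]$ no nontrivial word does this, since a
loxodromic element lies in a Schottky group of rank two.

The proof uses several known techniques. Marshall and Martin \cite{MM} treat
elements of norm one in a quaternion algebra over a polynomial ring as
generalized words, and they bound denominators by means of the anisotropy of
the norm form. We use the first device throughout and the second in
\S\ref{families}. They also exhibit an element with irrational coefficients, in
coordinates which are singular where a generator is parabolic. The principle
that substituting into words composes the associated maps of parameters is that
of the good words of Gehring and Martin \cite{GM}, see also \cite{MM}. The
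step which lowers degrees in \S\ref{odd} is Richards' transformation from network
synthesis \cite{Ric}, and the induction built on it resembles Belyi's.

\section{Background on character varieties.}\label{background}

Write $G=SL(2,\IC)$ and let $\pi:G^n\to X_n$ be the quotient by simultaneous
conjugation. The map $\pi$ is surjective, and every morphism $G^n\to G^n$
commuting with conjugation descends to $X_n$. A field automorphism $\sigma$ of
$\IC$ acts on the points of $G^n$ and of $X_n$. It sends a morphism $\phi$ to
${}^\sigma\phi=\sigma\circ\phi\circ\sigma^{-1}$, which is obtained by applying
$\sigma$ to the coefficients of $\phi$. We need three standard facts.

\begin{enumerate}
\item[(A)] For each $m$ the ring $\IC[G^m]$ is a unique factorization domain
whose units are the nonzero constants.
\item[(B)] Let $n\geq2$. The tuples with no common eigenvector form the set
$\pi^{-1}(Y)$, where $Y\subset X_n$ is smooth and open, of dimension $3n-3$. The
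map $\pi^{-1}(Y)\to Y$ is a principal $PGL(2,\IC)$-bundle in the \'etale
topology. See \cite{LM,Pro}.
\item[(C)] An Azumaya algebra of degree two on a smooth irreducible complex
variety $V$ has a class in $H^2(V,\IZ/2)$, and this class commutes with pullback.
There is a homomorphism $H^2(V,\IZ/2)\to\Br(\IC(V))$, compatible with dominant
morphisms, which sends this class to that of the generic fibre. Here \'etale and
singular cohomology agree. See \cite[III \S 3, IV \S 2]{Mil}.
\end{enumerate}

A tuple with a common eigenvector is conjugate to an upper triangular one, and
has the character of a diagonal one. Hence
\begin{equation}\label{dims}
\dim\big(G^n\setminus\pi^{-1}(Y)\big)\leq 2n+1,\qquad \dim(X_n\setminus Y)\leq n .
\end{equation}

\begin{lemma}\label{sc}
If $n\geq3$, then $Y$ is simply connected.
\end{lemma}
\noindent{\bf Proof.} The manifold $G^n$ is simply connected. By (\ref{dims}),
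$\pi^{-1}(Y)$ is the complement of a subvariety of complex codimension at least
$n-1\geq2$, so it is simply connected too. It fibres over $Y$ with connected
fibres. \hfill$\Box$

\section{Matrix Identities.}

We identify scalars with scalar matrices, and write $[g,h]=ghg^{-1}h^{-1}$. For a
$2\times2$ matrix $m$ put $\bar m=\tr(m)-m$. Then $m\bar m=\det m$, so
$\bar m=m^{-1}$ when $\det m=1$. In particular, if $a\in G$ has trace $x$ and
$\theta\neq0$, then
\begin{equation}\label{norm}
(a-\theta)(a^{-1}-\theta)=-\theta\,(x-\theta-\theta^{-1}).
\end{equation}
For invertible $g$ and $h$ we have
\begin{equation}\label{conj}
hgh^{-1}=1+h(g-1)h^{-1}
\end{equation}
and
\begin{equation}\label{comm}
[g,h]=1+\big((g-1)(h-1)-(h-1)(g-1)\big)\,g^{-1}h^{-1}.
\end{equation}

\section{Quaternion Algebras.}\label{quat}

Let $D_n$ be the ring of rational maps $e$ from $G^n$ to $M_2(\IC)$ which are
{\em equivariant}, that is $e(g\rho g^{-1})=g\,e(\rho)\,g^{-1}$. By (B), for
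$n\geq2$ the equivariant maps form an Azumaya algebra ${\cal A}$ of degree two on
$Y$, and $D_n$ is its generic fibre. So $D_n$ is a quaternion algebra over
$\IC(X_n)$, whose reduced trace and norm are the matrix trace and determinant.
The next lemma is a form of Amitsur's theorem on generic matrices, and we
include a short proof.

\begin{lemma}\label{division}
$D_n$ is a division algebra.
\end{lemma}
\noindent{\bf Proof.} Suppose that $e\in D_n$ is nonzero and $\det e=0$. By (A),
the column space of $e$ is spanned by a vector $v$ whose two entries are coprime
elements of $\IC[G^n]$. Equivariance shows that the vectors $v(g\rho g^{-1})$ and
$g\,v(\rho)$, with entries in $\IC[G\times G^n]$, are proportional. Each has
coprime entries, because $(g,\rho)\mapsto(g,g\rho g^{-1})$ is an automorphism and
$g$ is invertible. By (A) they differ by a constant factor. Setting $g=1$ shows
that the factor is $1$, and setting $g=-1$ then gives $v=-v$, a contradiction.
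Thus every nonzero $e$ has the inverse $\bar e/\det e$. \hfill$\Box$

\bigskip

Until the end of \S\ref{odd} we work on $G^2$. We write $a$ and $b$ for the two
coordinate matrices and put $x=\tr\,a$. Let $\cO\subset D_2$ be the ring of
equivariant maps which are regular on all of $G^2$, and let
\[ \cU=\{u\in\cO:\det u=1\}. \]
This is a group, and it contains the words in $a$ and $b$. Its only scalar
elements are $\pm1$.

\begin{lemma}\label{noncomm}
If $g,h\in D_2$ are not scalar, then there is a word $w$ in $a$ and $b$ such that
$wgw^{-1}$ does not commute with $h$.
\end{lemma}
\noindent{\bf Proof.} The pairs in $G^2$ which satisfy a nontrivial relation lie
in countably many proper subvarieties. So there is a pair $\rho$ which freely
generates a free group, and at which $g$ and $h$ are defined and not scalar. This
free group is Zariski dense in $G$, since proper algebraic subgroups of $G$ are
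virtually solvable. If the lemma failed, $h(\rho)$ would therefore commute with
every $G$-conjugate of $g(\rho)$. The span of these conjugates contains all
matrices of trace zero, so $h(\rho)$ would be scalar. \hfill$\Box$

\bigskip

For $u\in\cU$ and $n\geq3$ consider the equivariant morphism
\[ (x_1,\ldots,x_n)\mapsto (x_1,\ldots,x_{n-1},\,u(x_1,x_2)\,x_n) \]
of $G^n$, and let $T_u$ be the morphism it induces on $X_n$.

\begin{lemma}\label{embed}
The map $u\mapsto T_u$ is an injective homomorphism $\cU\to\Aut(X_n)$, and
${}^\sigma T_u=T_{{}^\sigma u}$ for each automorphism $\sigma$ of $\IC$. If
$u\neq\pm1$, then $T_u$ has infinite order.
\end{lemma}
\noindent{\bf Proof.} The relations $T_uT_v=T_{uv}$ and
${}^\sigma T_u=T_{{}^\sigma u}$ are immediate. The pullback of $\tr\,x_n$ under
$T_u$ is $\tr(u(x_1,x_2)x_n)$. This function determines $u$, since $n\geq3$ and
$G$ spans $M_2(\IC)$. If $u^k=1$ with $k\geq 1$, then
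$\prod_{\zeta^k=1}(u-\zeta)=0$, and $u$ is scalar by Lemma \ref{division}.
\hfill$\Box$

\section{Congruence Subgroups.}\label{cong}

For a nonzero polynomial $P\in\IC[x]$ let
\[ \cU(P)=\{u\in\cU : u-1\in P\,\cO\}. \]
This is a normal subgroup of $\cU$. If $P$ is not constant it does not contain
$-1$.

\medskip

\noindent{\bf Definition.} A number $c\in\IC$ is {\em admissible} if
$\cU(x-c)\neq\{1\}$.

\medskip

Our aim is to show that every algebraic number is admissible.

\begin{lemma}\label{level}
Suppose that all roots of $P$ are admissible and that $h\in D_2$ is not scalar.
Then some element of $\cU(P)$ does not commute with $h$.
\end{lemma}
\noindent{\bf Proof.} Since $\cU(P)$ is normal, by Lemma \ref{noncomm} it is
enough to find a nonscalar element of $\cU(P)$. We use induction on the degree. If
$P$ is constant we take $a$. Otherwise write $P=(x-c)P_1$, and take nonscalar
elements $g\in\cU(P_1)$ and $g'\in\cU(x-c)$. After conjugating $g$ by a word we
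may assume that they do not commute. By (\ref{comm}), $[g,g']$ lies in $\cU(P)$,
and it is not $1$. \hfill$\Box$

\bigskip

We now allow denominators which are polynomials in $x$. Let $\cO'$ be the ring of
those $e\in D_2$ for which the ideal
\[ \{P\in\IC[x]: Pe\in\cO\} \]
is nonzero. We call the roots of a generator of this ideal the {\em poles} of $e$.
An element of $\cO'$ without poles lies in $\cO$, and $e$ and $\bar e$ have the
same poles. Let $\cO_c$ be the subring of elements with no pole at $c$.

The next lemma removes poles by taking a commutator with an element of a deep
congruence subgroup.

\begin{lemma}\label{clear}
Let $h\in\cO'$ be nonscalar with $\det h=1$, and suppose that all its poles are
admissible. If $h\in\pm1+(x-c)\cO_c$, then $c$ is admissible.
\end{lemma}
\noindent{\bf Proof.} Choose $P$ with admissible roots such that $Ph\in\cO$. Then
also $Ph^{-1}=P\bar h\in\cO$. By Lemma \ref{level} there is $g\in\cU(P^2)$ which
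does not commute with $h$. By (\ref{conj}),
\[ hgh^{-1}=1+(Ph)\,\frac{g-1}{P^2}\,(Ph^{-1})\in\cO , \]
so $u=[h,g]$ is a nontrivial element of $\cU$. In the ring $\cO_c/(x-c)\cO_c$ the
element $h$ becomes $\pm1$, so $u$ becomes $1$. Hence $(u-1)/(x-c)$ has no pole
at $c$. It has no other pole, and therefore $u\in\cU(x-c)$. \hfill$\Box$

\subsection{Substitution.}

Since $a$ is transcendental over $\IC$ and $D_2$ is a division algebra,
$t\mapsto a$ defines an embedding $F\mapsto F(a)$ of $\IC(t)$ in $D_2$. It sends
$t+t^{-1}$ to $x$, and $\overline{F(a)}=F(a^{-1})$. Every $F\in\IC(t)$ is a
Laurent polynomial divided by a polynomial in $t+t^{-1}$, and the latter need
vanish only at the numbers $t_0+t_0^{-1}$ with $t_0\in\IC^*$ a pole of $F$. So
$F(a)\in\cO'$, and
\begin{equation}\label{regular}
F(a)\in\cO_c\quad\mbox{if $F$ is finite at the solutions of $t+t^{-1}=c$.}
\end{equation}

\begin{proposition}\label{subst}
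Let $F\in\IC(t)$ be nonconstant with $F(t)F(t^{-1})=1$. Suppose that $t+t^{-1}$ is
admissible for every zero or pole $t\in\IC^*$ of $F$. Let $t_0\neq0,\pm1$ be
neither a zero nor a pole, and put $c=t_0+t_0^{-1}$. Then $c$ is admissible in
each of the following cases:
\begin{enumerate}
\item $F(t_0)=\pm1$;
\item $c'=F(t_0)+F(t_0)^{-1}$ is admissible.
\end{enumerate}
\end{proposition}
\noindent{\bf Proof.} We have $\det F(a)=F(a)F(a^{-1})=1$. The element $F(a)$ is
not scalar, since $F(t)=F(t^{-1})$ would give $F^2=1$. By (\ref{regular}) its
poles are admissible and $c$ is not among them.

\medskip

\noindent{\bf Case 1.} Put $\epsilon=F(t_0)=F(t_0^{-1})$. The function
$t+t^{-1}-c$ has simple zeros at $t_0^{\pm1}$, so
$(F-\epsilon)/(t+t^{-1}-c)$ is finite at both points. By (\ref{regular}),
$F(a)\in\epsilon+(x-c)\cO_c$, and Lemma \ref{clear} applies to $h=F(a)$.

\medskip

\noindent{\bf Case 2.} Choose a nonscalar element $g=1+(x-c')k$ of $\cU$, where
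$k\in\cO$, and substitute $F(a)$ for $a$:
\[ h=g(F(a),b)=1+\big(\tr\,F(a)-c'\big)\,k(F(a),b). \]
This is equivariant and has determinant $1$. The entries of $g$ and $k$ are
polynomials in the entries of their arguments. So $h$ and $k(F(a),b)$ lie in
$\cO'$ and have poles only where $F(a)$ does. Next, $\tr\,F(a)$ is the rational
function of $x$ which corresponds to $F+F^{-1}$. It is nonconstant, and takes the
value $c'$ at $x=c$. Hence $h\in1+(x-c)\cO_c$.

The rational map $a\mapsto F(a)$ is equivariant and takes all but finitely many
traces, so it is dominant. Since $g$ is not scalar, neither is $h$, and Lemma
\ref{clear} applies. \hfill$\Box$

\subsection{A Change of Variable.}

Put $t=(1+y)/(1-y)$, so that $t\mapsto t^{-1}$ becomes $y\mapsto-y$. The points
$t=1,-1,0,\infty$ become $y=0,\infty,-1,1$. In the Riemann sphere $\oC$ define
\[ \Sigma=\{0,\infty,1,-1\}\ \cup\
\Big\{y\neq0,\infty,\pm1 :\ 2\,\frac{1+y^2}{1-y^2}\mbox{ is admissible}\Big\}. \]
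The expression in braces is $t+t^{-1}$. Clearly $\Sigma=-\Sigma$.

\begin{corollary}\label{rule}
If $Z$ is a nonconstant odd rational function, then
\begin{equation}\label{R}
Z^{-1}(1)\subset\Sigma\quad\Longrightarrow\quad Z^{-1}(\Sigma)\subset\Sigma .
\end{equation}
\end{corollary}
\noindent{\bf Proof.} Regard $F=(1+Z)/(1-Z)$ as a function of $t$. As $Z$ is odd,
$F(t)F(t^{-1})=1$. The zeros and poles of $F$ are the points of
$Z^{-1}(\pm1)=\pm Z^{-1}(1)\subset\Sigma$. They do not include $t=\pm1$, where
$F^2=1$. So $F$ satisfies the hypothesis of Proposition \ref{subst}.

Suppose that $Z(y)\in\Sigma$. If $y\in\{0,\infty,\pm1\}$ or $Z(y)=\pm1$, we
already know that $y\in\Sigma$. Otherwise Case 1 applies if
$Z(y)\in\{0,\infty\}$, and Case 2 applies if not. \hfill$\Box$

\section{Odd Rational Maps.}\label{odd}

The following result uses nothing about $\Sigma$ beyond the properties just
established.

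\begin{theorem}\label{field}
Let $\Sigma\subset\oC$ contain $0,\infty,\pm1$, and suppose that $\Sigma=-\Sigma$
and that (\ref{R}) holds for every nonconstant odd rational function $Z$. Then
$K=\Sigma\cap\IC$ is an algebraically closed subfield of $\IC$.
\end{theorem}

For $f\in\IC[y]$ write $f=f_e+f_o$, where $f_e$ is even and $f_o$ is odd. We say
that a nonzero polynomial {\em splits} if all its roots lie in $K$.

\begin{lemma}\label{split}
Suppose that $f$ splits and that $f_e$ and $f_o$ are nonzero. Then $f_o$ splits,
and so does $f_e+\lambda f_o$ for each $\lambda\in K$.
\end{lemma}
\noindent{\bf Proof.} The function $Z=f_e/f_o$ is odd and nonzero, hence
nonconstant, and $Z(\infty)\in\{0,\infty\}$. Since $Z+1=f/f_o$, the set
$Z^{-1}(-1)$ consists of roots of $f$. So $Z^{-1}(1)=-Z^{-1}(-1)\subset\Sigma$,
and (\ref{R}) applies. Consider a root of $f_o$ or of $f_e+\lambda f_o$. If it is
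a common root of $f_e$ and $f_o$, it is a root of $f$. Otherwise $Z$ takes there
the value $\infty$ or $-\lambda$ respectively. In each case the root lies in
$\Sigma$. \hfill$\Box$

\bigskip

\noindent{\bf Proof of Theorem \ref{field}.} Put $K^*=K\setminus\{0\}$.

\medskip

\noindent{\bf Step 1: multiplication.} Let $s,\lambda\in K^*$. The polynomial
$y-s$ splits, so $\lambda y-s$ splits by Lemma \ref{split}. Thus
$s/\lambda\in K^*$, and $K^*$ is a group containing $-1$.

\medskip

\noindent{\bf Step 2: addition.} Let $s\in K^*$, $s\neq-2$. The even part of
$(y+1)^2(y+s)$ is $(s+2)y^2+s$. By Lemma \ref{split} with $\lambda=0$, it has a
root $r\in K^*$, and so $s+2=-s/r^2\in K^*$. Thus
\begin{equation}\label{plus2}
s\in K^*\ \Longrightarrow\ s+2\in K .
\end{equation}
In particular $3,5\in K$. Now
\[ (y+1)^3(y+5)=y^4+8y^3+18y^2+16y+5 \]
has odd part $8y(y^2+2)$. Hence $\sqrt{-2}\in K^*$, and $2\in K^*$ by Step 1. For
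$s,s'\in K^*$ we obtain from (\ref{plus2})
\[ s+s'=\frac{s'}{2}\Big(\frac{2s}{s'}+2\Big)\in K . \]
So $K$ is a field.

\medskip

\noindent{\bf Step 3: roots.} We show by induction on $d\geq1$ that every
$f\in K[y]$ of degree $d$ splits. This is clear for $d=1$, so let $d\geq2$. After
translating $y$ by an integer we may assume that the coefficient of $y^{d-1}$ is
nonzero, so that $f_e$ and $f_o$ are both nonzero. Choose an integer $s$ with
$f_e(s)f_o(s)\neq0$, and put
\[ \lambda=-f_e(s)/f_o(s)\in K^*,\qquad g=f_e+\lambda f_o . \]
Then $g\in K[y]$ has degree $d$ and vanishes at $s$. By induction $g/(y-s)$
splits, and therefore $g$ does. Finally $f=g_e+\lambda^{-1}g_o$ splits by Lemma
\ref{split}. \hfill$\Box$

\begin{corollary}\label{alladm}
Every algebraic number is admissible.
\end{corollary}
\noindent{\bf Proof.} By Corollary \ref{rule} and Theorem \ref{field},
$\oQ\subset\Sigma$. An algebraic number $c\neq\pm2$ equals $2(1+y^2)/(1-y^2)$ for
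some algebraic $y\neq0,\pm1$, so it is admissible.

For $c=\pm2$ take $F=(1+y^3)/(1-y^3)$, regarded as a function of $t$. Then $F(a)$
is nonscalar and has determinant $1$. Its poles are algebraic numbers other than
$\pm2$, and so are admissible. At $t=\pm1$ the function $F\mp1$ has a triple zero,
while $t+t^{-1}\mp2$ has a double zero. By (\ref{regular}),
$F(a)\in\pm1+(x\mp2)\cO_{\pm2}$, and Lemma \ref{clear} applies. \hfill$\Box$

\section{Families of Automorphisms.}\label{families}

A variety with a continuous group of automorphisms would satisfy the last part
of Theorem \ref{main} for a trivial reason. We now exclude this, and prove the
first part.

\begin{proposition}\label{rigid}
Let $n\geq3$, let $C$ be a smooth irreducible affine curve, and let
$\Phi:C\times X_n\to X_n$ be a morphism such that each $\Phi_s=\Phi(s,\cdot)$ is an
automorphism. Then $\Phi_s$ is independent of $s$.
\end{proposition}
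\noindent{\bf Proof.} Write $E=\IC(X_n)$ and $L=\IC(C\times X_n)$. Let
\[ W=\{(s,\chi)\in C\times Y:\Phi_s(\chi)\in Y\}, \]
and let $Q$ be the generic fibre of the Azumaya algebra $\Phi^*{\cal A}$ on $W$.
It is a quaternion algebra over $L$. We first show that it is defined over $E$.

By (\ref{dims}), the complement of $W$ in the manifold $C\times Y$ has complex
codimension at least $2n-3\geq3$. Removing it does not change $H^2$. The curve $C$
has the homotopy type of a graph, and $H^1(Y,\IZ/2)=0$ by Lemma \ref{sc}. By the
K\"unneth formula, the class of $\Phi^*{\cal A}$ in $H^2(W,\IZ/2)$ is therefore
the pullback of a class $\alpha\in H^2(Y,\IZ/2)$.

Fix $s\in C$ and restrict to the slice of $W$ over $s$, which is a dense open
subset of $Y$. By (C), the image of $\alpha$ in $\Br(E)$ is the class of the
generic fibre $D'$ of $\Phi_s^*{\cal A}$. This algebra is obtained from $D_n$ by an
automorphism of the field $E$, so it is a division algebra by Lemma
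\ref{division}. By (C) again, $Q$ and $D'\otimes_EL$ have the same class in
$\Br(L)$. Both are quaternion algebras, so they are isomorphic.

Let $p$ be any point of the smooth projective model of $C$, with local parameter
$\epsilon$, so that $L\subset E((\epsilon))$. Suppose that $q\in D'\otimes_EL$ has
reduced norm $1$, and expand it as
\[ q=q_m\epsilon^m+q_{m+1}\epsilon^{m+1}+\cdots,\qquad q_i\in D',\quad q_m\neq0 . \]
The reduced norm of $q_m$ is nonzero, and it is the coefficient of $\epsilon^{2m}$
in that of $q$. Hence $m=0$, and the reduced trace of $q$ lies in $E[[\epsilon]]$.

Each word $w\in F_n$ is a section of ${\cal A}$ of reduced norm $1$. Its pullback
to $Q$ has reduced trace $\Phi^*\tr\,w$. Write this function as
$\sum g_i\otimes h_i$, with $g_i\in\IC[C]$ and with $h_i\in\IC[X_n]$ linearly
independent. We have shown that no $g_i$ has a pole at any point $p$. So the $g_i$
are constant. The functions $\tr\,w$ generate $\IC[X_n]$, and the result follows.
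\hfill$\Box$

\begin{corollary}\label{defined}
For $n\geq3$ every automorphism $\phi$ of $X_n$ is defined over a number field.
\end{corollary}
\noindent{\bf Proof.} Both $\phi$ and $\phi^{-1}$ are defined over a finitely
generated $\oQ$-subalgebra $B$ of $\IC$. They give a family of automorphisms of
$X_n$, parametrized by the irreducible complex variety
${\rm Spec}(B\otimes_{\oQ}\IC)$. The inclusion $B\subset\IC$ is a point at which
the family takes the value $\phi$. A homomorphism of $\oQ$-algebras $B\to\oQ$ is a
point at which its value is defined over $\oQ$. Any two points of an irreducible
variety lie on an irreducible curve. Applying Proposition \ref{rigid} to the
normalization of such a curve, we see that $\phi$ is defined over $\oQ$. Only
finitely many coefficients are involved, so they lie in a number field.
\hfill$\Box$

\section{Proofs of the Main Theorems.}\label{proofs}

\subsection{Proof of Theorem \ref{belyi}.}

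If $c$ is algebraic, Corollary \ref{alladm} gives $u\in\cU(x-c)$ with $u\neq1$. By
Lemma \ref{embed} the automorphism $T_u$ is nontrivial. It fixes $H_c$ pointwise,
because $u(x_1,x_2)=1$ whenever $\tr\,x_1=c$.

Conversely, let $c$ be transcendental and let $\phi$ fix $H_c$ pointwise. For any
transcendental $c'$ there is an automorphism $\sigma$ of $\IC$ over $\oQ$ with
$\sigma(c)=c'$. By Corollary \ref{defined}, $\phi={}^\sigma\phi$, and so $\phi$
fixes $H_{c'}$ pointwise. The union of these hypersurfaces is Zariski dense, so
$\phi$ is the identity. \hfill$\Box$

\subsection{Proof of Theorem \ref{main}.}

Part 1 follows from Corollary \ref{defined}, since automorphisms of $F_n$ act on
$X_n$ by maps defined over $\IQ$.

\medskip

For part 2, suppose that $\tau\in\Gal(\oQ/\IQ)$ fixes every element of
$\Aut(X_n)$, and extend it to an automorphism $\sigma$ of $\IC$. By Lemma
\ref{embed}, $\sigma$ fixes every element of $\cU$. Let $\theta\neq0$ be algebraic
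and put $c=\theta+\theta^{-1}$. By Corollary \ref{alladm} and Lemma \ref{level}
there is $g\in\cU(x-c)$ which does not commute with $a$. By (\ref{norm}) and
(\ref{conj}),
\begin{equation}\label{twist}
u=(a-\theta)\,g\,(a-\theta)^{-1}
 =1-\theta^{-1}(a-\theta)\,\frac{g-1}{x-c}\,(a^{-1}-\theta),
\end{equation}
so $u\in\cU$. Since $\sigma$ fixes $a$, $g$ and $u$, we also have
$u=(a-\tau\theta)\,g\,(a-\tau\theta)^{-1}$. Hence $g$ commutes with
\[ (a-\theta)^{-1}(a-\tau\theta)=1+(\theta-\tau\theta)(a-\theta)^{-1}. \]
As $g$ does not commute with $a$, this forces $\tau\theta=\theta$. So $\tau=1$, and
the action is faithful.

Now suppose that $\tau$ acts as conjugation by some $\psi\in\Aut(X_n)$, and let
$\psi$ be defined over the number field $k$. For $\eta\in\Gal(\oQ/k)$ the element
$\eta\tau\eta^{-1}$ acts as conjugation by ${}^\eta\psi=\psi$. By faithfulness it
equals $\tau$. Thus the centralizer of $\tau$ is open, so it is the absolute Galois
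group of a number field, and $\tau$ lies in its centre. Such a group has trivial
centre \cite[XII \S1]{NSW}, so $\tau=1$.

\medskip

For part 3, a finitely generated subgroup of $\Aut(X_n)$ is defined over a single
number field $k$. It is then fixed pointwise by the nontrivial group
$\Gal(\oQ/k)$. By part 2 it is a proper subgroup. \hfill$\Box$

\bigskip

The group $\Out(F_n)$ acts properly discontinuously on the open set of Schottky
characters, and on a strictly larger one found by Minsky \cite{Min}. The full
automorphism group behaves differently.

\begin{corollary}
For $n\geq3$ the points of $X_n$ with infinite stabilizer in $\Aut(X_n)$ are dense
in the classical topology. In particular $\Aut(X_n)$ acts properly discontinuously
on no nonempty open set.
\end{corollary}
\noindent{\bf Proof.} The function $\tr\,x_1$ is an open map on $G^n$, so the union
of the $H_c$ with $c$ algebraic is dense. Each is fixed pointwise by some $T_u$
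with $u\neq\pm1$, and $T_u$ has infinite order by Lemma \ref{embed}. \hfill$\Box$

\section{Examples.}\label{examples}

When $\theta$ is a root of unity of order at least three, the element $g$ in
(\ref{twist}) can be taken to be a word. Let $\omega$ be a primitive cube root of
unity. Since $a^3-1=(x+1)\,a(a-1)$, the word $g=ba^3b^{-1}$ lies in $\cU(x+1)$. We
obtain
\[ u=1-\omega^{-1}(a-\omega)\,b\,a(a-1)\,b^{-1}(a^{-1}-\omega). \]
This linear combination of words has determinant $1$ for all $a,b\in G$, and the
field of definition of $T_u$ is $\IQ(\omega)$.

\medskip

To illustrate Step 3 in the proof of Theorem \ref{field}, take $f=y^5-y-1$, whose
Galois group is $S_5$. Here $f_e=-1$ and $f_o=y^5-y$. The choice $s=2$ gives
$\lambda=1/30$ and
\[ 30\,g=y^5-y-30=(y-2)(y^4+2y^3+4y^2+8y+15). \]
So the roots of $f$ belong to $\Sigma$ once those of this quartic do.

\medskip

We close with three questions.
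\begin{enumerate}
\item Is the group of automorphisms of $X_n$ defined over a fixed number field,
for instance $\IQ$, finitely generated?
\item Is $\Aut(X_n)$ generated by $\Out(F_n)$ and the maps $x_n\mapsto ux_n$, where
$u$ ranges over the equivariant morphisms $G^{n-1}\to G$ in the other variables?
\item For $d\geq3$, is the automorphism group of the $SL(d,\IC)$ character variety
of $F_n$ finitely generated? Our construction starts from the fact that a
nontrivial word can equal the identity along a hypersurface of $G^2$.
\end{enumerate}

\end{document}
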